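\documentstyle[aps,preprint]{revtex}
\begin{document}
\draft

\title{Peak Effect in Superconductors: A Thermal Bound and a Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The peak effect has been attributed to the melting of Larkin domains, with a
critical current set by the spacing of thermally excited dislocations. We
examine this proposal for interacting vortices in a Gaussian pinning
potential, without assuming elasticity. We prove a bound on the pinning force
that holds for any interaction, disorder strength, temperature and sample size,
and is attained at small displacements. It shows that the current held by an
equilibrated sample is at most linear in the variance of the disorder, which
excludes the proposed law for weak pinning in two and three dimensions. For
steady flow, at leading order in the disorder, we derive a sum rule for the
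pinning force. It gives a sufficient condition for melting to raise the force,
and a lower bound on the rise.
\end{abstract}

\narrowtext

It has been known since 1960 \cite{blanc} that the critical current density
$j_c$ of a type-II superconductor can rise shortly before it vanishes. Pippard
\cite{pippard} and Larkin and Ovchinnikov (LO) \cite{lo} traced this peak
effect to a loss of rigidity of the vortex lattice. Ling, Tang, Bhattacharya
and Chaikin \cite{ltbc} proposed that the rigidity is lost by melting, and
estimated the resulting $j_c$. They noted that their argument was not rigorous.
The obstacle is that the theory of collective pinning rests on elasticity,
which is what melting destroys.

In this paper we work with the vortex positions themselves, so that
dislocations and plastic flow are included from the start. We begin by bounding
the pinning force in terms of an equilibrium correlation function, and show
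that the estimate of Ref.\ \cite{ltbc} violates the bound when the pinning is
weak. We then show that melting can nevertheless produce a peak, by releasing
density fluctuations that were too slow to contribute to the force, and we
bound its height from both sides.

We recall the estimates in question. Pins of density $n$, strength $f$ and range
$r_p$ break the lattice into domains of volume $V_c$, and
$j_cB=(nf^2/V_c)^{1/2}$ \cite{lo}. In two dimensions (2D) the domain size is
$R_c\approx C_{66}r_p/n^{1/2}f$, so that $j_cB\approx nf^2/C_{66}r_p$. In
Ref.\ \cite{ltbc}, $R_c$ is replaced by the spacing $\zeta$ of free
dislocations once $\zeta<R_c$. This gives
\begin{equation}
j_cB\approx\frac{n^{1/2}f}{\zeta}\quad({\rm 2D}),\qquad
j_cB\approx\frac{(nf^2)^{2/3}}{(C_{44}r_p\zeta^4)^{1/3}}\quad({\rm 3D}),
\label{old}
\end{equation}
where $C_{66}$ and $C_{44}$ are the shear and tilt moduli. In 2D the rise would
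be by a factor of up to $R_c/a$, with $a$ the lattice constant.

Other accounts invoke softening below the melting point \cite{lmv}, a
disorder-driven transition out of the Bragg glass \cite{gld,mb}, or a crossover
to strong pinning \cite{bgk}. They rely on scaling estimates or Lindemann
criteria. Upper bounds on the depinning force have been obtained by counting
equilibria \cite{fyodorov}, but for elastic manifolds at zero temperature.
Closest to our treatment of steady flow are the perturbation theory of the
moving lattice \cite{sh} and its extension to a viscous vortex liquid by
Vinokur {\it et al.} \cite{vfgl}, who showed that slow relaxation allows a
liquid to be pinned.

Consider $N$ vortices in a periodic box, with positions ${\bf r}_i$ in the
plane. In a bulk sample these are pancake vortices, each in a layer $z_i$; a
film has one layer. They obey
\begin{equation}
\eta\dot{\bf r}_i=-\nabla_i(U+{\cal V})+F(t)\hat{\bf x}+\mbox{thermal noise},
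\qquad {\cal V}=\sum_iV_{z_i}({\bf r}_i),
\label{model}
\end{equation}
at temperature $T=1/\beta$. The interaction $U$ is {\it any} smooth function
that is invariant under a common translation of all vortices. The $V_z$ are
independent centered Gaussian fields with covariance
$\sum_{\bf q}\Delta_{\bf q}e^{i{\bf q}\cdot({\bf r}-{\bf r}')}$, which is
smooth, isotropic, and zero beyond a distance $d\sim r_p$. The mean square
pinning force on one vortex along $x$ is $W=\sum_{\bf q}q_x^2\Delta_{\bf q}$.
With $n_v$ vortices per unit area (or volume), $jB=n_vF$ and $nf^2=n_vW$.

Brackets denote the thermal average and a bar the disorder average. Let
$\partial=\sum_i\partial/\partial x_i$ and $Y=\partial{\cal V}$. Since
$\partial U=0$, the mean displacement $X(t)$ per vortex satisfies
\begin{equation}
\eta\dot X=F-F_p,\qquad F_p=\overline{\langle Y\rangle}/N ,
\end{equation}
which defines the pinning force $F_p$. With
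$\rho_{{\bf q}z}=\sum_{i:\,z_i=z}e^{i{\bf q}\cdot{\bf r}_i}$, the equilibrium
structure factor and its connected part are
\begin{equation}
S({\bf q})=\frac1N\sum_z\overline{\langle|\rho_{{\bf q}z}|^2\rangle},\qquad
S_c({\bf q})=S({\bf q})-\frac1N\sum_z\overline{|\langle\rho_{{\bf q}z}\rangle|^2}.
\end{equation}
We shall also need the same system with the stronger disorder
$\Delta^\ell_{\bf q}=(1+\ell^2q_x^2)\Delta_{\bf q}$, where $\ell$ is a length.
Writing $S_c^\ell$ for its connected structure factor, we define
\begin{equation}
\alpha(\ell)=\beta\sum_{\bf q}q_x^2\Delta_{\bf q}S_c^\ell({\bf q})\ge0 .
\label{alpha}
\end{equation}

Our first result is the following. {\it If the vortices are in equilibrium at
$t=0$, then for every drive $F(t)$, every $U$, $N$ and $T>0$, and every disorder
strength,}
\begin{equation}
|F_p(t)|\le\int_0^{\Lambda(t)}\alpha(\ell)\,d\ell,\qquad
\Lambda(t)=\int_0^t|\dot X|\,dt' .
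\label{bound}
\end{equation}
The proof shows that a pinning force requires stored free energy, and that this
free energy must be supplied by work against the same force. Its tools,
relative entropy inequalities \cite{entropy} and Gaussian integration by parts,
are standard.

Let $P$ be any probability density for the positions, possibly dependent on
$V$, and let $P_V\propto e^{-\beta(U+{\cal V})}$ be the Gibbs density. The free
energy stored per vortex is $e=(T/N)\overline{\int P\ln(P/P_V)}\ge0$. By
Jensen's inequality, for any real $\ell$,
\begin{equation}
\beta\ell\int PY\le\int P\ln\frac{P}{P_V}+\ln\int P_Ve^{\beta\ell Y}.
\label{jensen}
\end{equation}
The last integral is the ratio of the partition functions $Z$ for the potentials
$V-\ell\partial_xV$ and $V$. The key observation is that $V-\ell\partial_xV$ is
again a stationary Gaussian field, with spectrum
$|1-i\ell q_x|^2\Delta_{\bf q}=\Delta^\ell_{\bf q}$. Let
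$\varphi(\ell)=-(T/N)\overline{\ln Z}$ for this spectrum. Gaussian integration
by parts gives
$\delta\,\overline{\ln Z}=\frac12\beta^2N\sum_{\bf q}S_c({\bf q})\,
\delta\Delta_{\bf q}$ for a change of spectrum, and therefore
$\varphi'(\ell)=-\ell\alpha(\ell)$. Averaging Eq.~(\ref{jensen}) over $V$ and
using both signs of $\ell$, we find for all $\ell>0$
\begin{equation}
\ell\,|F_p|\le e+g(\ell),\qquad
g(\ell)=\varphi(0)-\varphi(\ell)=\int_0^\ell s\,\alpha(s)\,ds .
\label{stored}
\end{equation}

Next we bound $e$. The Fokker-Planck equation of Eq.~(\ref{model}) is
$\partial_tP=-\nabla\cdot(P{\bf u})$, with
$\eta{\bf u}=F{\bf 1}-T\nabla\ln(P/P_V)$. Here ${\bf 1}$ is the $2N$-vector
with $\hat{\bf x}$ in each slot. Integration by parts gives
$T\frac{d}{dt}\int P\ln(P/P_V)=\int P\,{\bf u}\cdot(F{\bf 1}-\eta{\bf u})$.
Now $\overline{\int P\,{\bf u}\cdot{\bf 1}}=N\dot X$ and $|{\bf 1}|^2=N$, so the
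Cauchy-Schwarz inequality gives $\overline{\int P|{\bf u}|^2}\ge N\dot X^2$.
Hence
\begin{equation}
\dot e\le F\dot X-\eta\dot X^2=F_p\dot X\le|F_p|\dot\Lambda .
\label{work}
\end{equation}
Choose $\ell=\Lambda(t)+\epsilon$ with $\epsilon>0$. Equations (\ref{stored})
and (\ref{work}) give
\[
\frac{d}{dt}\,\frac e\ell\le\frac{\ell|F_p|-e}{\ell^2}\,\dot\ell
\le\frac{g(\ell)}{\ell^2}\,\dot\ell .
\]
Since $e(0)=0$, it follows that $e/\ell\le\int_0^\ell g(s)s^{-2}ds$. Using
Eq.~(\ref{stored}) again, and $g(s)=O(s^2)$,
\[
|F_p|\le\int_0^\ell\frac{g(s)}{s^2}\,ds+\frac{g(\ell)}{\ell}
=\int_0^\ell\frac{g'(s)}{s}\,ds=\int_0^\ell\alpha(s)\,ds .
\]
Letting $\epsilon\to0$ proves Eq.~(\ref{bound}).

The bound is sharp. In the limit of a short current pulse, all vortices are
shifted by the same distance $X$, and $\Lambda=X$. The covariance of $Y$ in a
shifted configuration $\{{\bf r}_i+X\hat{\bf x}\}$ with ${\cal V}$ in a
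configuration $\{{\bf r}_i'\}$ is
$\sum_{{\bf q},z}iq_xe^{iq_xX}\Delta_{\bf q}\rho_{{\bf q}z}\rho'^{*}_{{\bf q}z}$.
Gaussian integration by parts in the initial Gibbs state then gives, exactly,
\begin{equation}
F_p=\beta\sum_{\bf q}q_x\sin(q_xX)\,\Delta_{\bf q}S_c({\bf q})
=\alpha(0)X+O(X^3).
\label{pulse}
\end{equation}
Thus $\alpha(0)$ is the unrelaxed Labusch constant. The largest force that any
drive can produce within a distance $X$ lies between Eqs.~(\ref{pulse}) and
(\ref{bound}), which agree to first order in $X$.

To make the bound explicit, use $S_c\le S$. The sum
$\sum_{\bf q}q_x^2\Delta_{\bf q}S({\bf q})$ is the mean of
$N^{-1}\sum_{i,j}\kappa({\bf r}_i-{\bf r}_j)$ over pairs in the same layer, where
$\kappa({\bf r})=\sum_{\bf q}q_x^2\Delta_{\bf q}e^{i{\bf q}\cdot{\bf r}}$. Since
$|\kappa|\le W$ and $\kappa$ vanishes beyond $d$,
\begin{equation}
\alpha(\ell)\le mW/T .
\label{m}
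\end{equation}
Here $m$ is the equilibrium number of vortices within a distance $d$ of a given
one in its layer, counting that one, maximized over the values of $\ell$ in
use. It equals 1 if the vortices stay more than $d$ apart, and is of order 1
unless they clump.

Repulsion prevents clumping. For example, take a film with a pair energy that is
nonnegative and at least $u_0$ within a distance $d$. Let $u_1$ be the energy per
vortex for independent uniform positions. The Gibbs variational principle gives
$\overline{\langle U+{\cal V}\rangle}\le Nu_1$, while
$-\overline{\langle{\cal V}\rangle}=\beta N\sum\Delta^\ell_{\bf q}S^\ell_c
\le\beta Nm\sum\Delta^\ell_{\bf q}$. Hence
$u_0(m-1)/2\le u_1+\beta m\sum\Delta^\ell_{\bf q}$, which bounds $m$ uniformly in
$N$ for weak pinning.

Now apply a constant force $F>mWx_c/T$, where $x_c$ is a chosen displacement
criterion. Initially $\dot X>0$. As long as $\dot X>0$ and $X\le x_c$, we have
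$\Lambda=X$, and Eqs.~(\ref{bound}) and (\ref{m}) give
$\eta\dot X\ge F-mWx_c/T>0$. The vortices therefore cannot stop before they
have moved by $x_c$. {\it The current that an equilibrated sample can hold
within a displacement $x_c$ obeys}
\begin{equation}
j_cB\le m\,nf^2x_c/T .
\label{ceiling}
\end{equation}
This is not a statement about slow creep. At twice this current the vortices
cover the distance $x_c$ with at least half the free flux-flow velocity.

We compare with Eq.~(\ref{old}), taking $x_c=r_p$, the displacement on which the
LO estimate is based. In 2D, Eq.~(\ref{old}) exceeds the bound whenever
$\zeta<T/(mn^{1/2}fr_p)$. A nearly incompressible lattice melts at
$T_m=C_{66}a^2/4\pi$, where $C_{66}$ is the modulus just below $T_m$
\cite{fisher,nh}. For all $T\ge T_m$, therefore,
\begin{equation}
\frac{j_cB}{nf^2/C_{66}r_p}\le4\pi m\left(\frac{r_p}{a}\right)^2 .
\label{ratio}
\end{equation}
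The rise above the LO estimate stays bounded as the pinning is weakened, whereas
the factor $R_c/a$ diverges. In 3D, Eq.~(\ref{old}) exceeds the bound whenever
$nf^2<T^3/(m^3C_{44}r_p^4\zeta^4)$. In both cases it fails for weak pinning,
the regime for which it was proposed.

Equation (\ref{stored}) holds in any state, including steady flow, and shows
what Eq.~(\ref{old}) would require. The choice $\ell=T|F_p|/mW$ gives
$e\ge TF_p^2/2mW$. For the 2D force in Eq.~(\ref{old}), this is a free energy of
at least $T/2m$ above equilibrium in each area $\zeta^2$, however weak the pins.
Quenched or drive-generated dislocations may store this much. An equilibrium
population stores none.

What, then, does melting do to the pinning force? We answer this for steady flow
at velocity $v$, where $F_p(v)$ is the excess force measured with a voltage
criterion. From here on we work to leading order in the disorder, so that
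$v=F/\eta$ and all correlation functions are those of the clean system. Its
equilibrium dynamics has the generator
$L_0=\eta^{-1}(T\nabla^2-\nabla U\cdot\nabla)$, which is self-adjoint with
respect to the clean Gibbs average $\langle\cdot\rangle_0$. The dynamic
structure factor is therefore a mixture of exponentials,
$S({\bf q},t)=\int e^{-\gamma t}\sigma_{\bf q}(d\gamma)$ with
$\sigma_{\bf q}\ge0$. Assign the weight
$|q_x|\Delta_{\bf q}\sigma_{\bf q}(d\gamma)$ to the velocity $s=\gamma/|q_x|$,
and sum over ${\bf q}$ to obtain a positive measure $w(ds)$. Then
\begin{equation}
F_p(v)=\beta\int\frac{vs}{v^2+s^2}\,w(ds)+O(W^2).
\label{drag}
\end{equation}

This is the second-order force of Refs.\ \cite{sh,vfgl} in spectral form. We
derive it for general $U$ at fixed $N$. The full generator is $L_0+v\partial-K$,
with $K=\eta^{-1}\nabla{\cal V}\cdot\nabla$. For a function $O$, let $RO$ be the
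mean-zero solution of $-(L_0+v\partial)RO=O-\langle O\rangle_0$. Stationarity
gives $\langle O\rangle=\langle O\rangle_0-\langle KRO\rangle$, and iteration
yields
\[
\langle Y\rangle=\langle Y\rangle_0-\langle KRY\rangle_0
+\langle(KR)^2Y\rangle_0-\langle(KR)^3Y\rangle .
\]
The first and third terms are odd in $V$ and average to zero. By elliptic
regularity on the compact configuration space, the last is at most a constant
times $\|V\|^4_{C^3}$, whose mean is $O(W^2)$. Integration by parts turns
$\langle KRY\rangle_0$ into $\beta\langle{\cal V}(-L_0)RY\rangle_0$. Since
$\partial$ commutes with $L_0$ and
$\partial\rho_{{\bf q}z}=iq_x\rho_{{\bf q}z}$, the second term contributes
\[
-\beta\,{\rm Re}\sum_{\bf q}\Delta_{\bf q}\int
\frac{iq_x\gamma}{\gamma-ivq_x}\,\sigma_{\bf q}(d\gamma)
=\beta\sum_{\bf q}\Delta_{\bf q}\int
\frac{q_x^2v\gamma}{\gamma^2+v^2q_x^2}\,\sigma_{\bf q}(d\gamma)
\]
to $F_p$, which is Eq.~(\ref{drag}).

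The total weight of $w$ is a static quantity,
$M=\sum_{\bf q}|q_x|\Delta_{\bf q}S({\bf q})$, of order $Wr_p$. Its first moment
is at most $2TW/\eta$, because
$\int\gamma\,\sigma_{\bf q}(d\gamma)=Tq^2/\eta$. Provided $M$ stays bounded, we
can therefore let $N\to\infty$ in the leading term of Eq.~(\ref{drag}), along a
subsequence if necessary. The limiting $w$ may have an atom $M_0$ at $s=0$. This
is the weight that never relaxes, such as that of the Bragg peaks of a crystal,
and it exerts no force. Since $\int_0^\infty s\,dv/(v^2+s^2)=\pi/2$ for every
$s>0$,
\begin{equation}
A\equiv\int_0^\infty F_p(v)\,\frac{dv}{v}=\frac{\pi}{2T}\,(M-M_0).
\label{sum}
\end{equation}
{\it The area under $F_p$ as a function of $\ln v$ is independent of the
relaxation rates.} Equation (\ref{sum}) is a Kramers-Kronig relation. A sum rule
for a different moment of the drag is known for Bose gases \cite{cherny}.
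Bounding the kernel in Eq.~(\ref{drag}) by $1/2$, $v/s$ and $s/v$ also gives
\begin{equation}
F_p(v)\le\min\left\{\frac{M-M_0}{2T},\ \eta_pv,\ \frac{2W}{\eta v}\right\},
\label{env}
\end{equation}
where $\eta_p=\lim_{v\to0}F_p/v$ is the linear drag due to the pins. The first
entry has the same scale $Wr_p/T$ as the nonperturbative bound.

We can now compare a solid (1) with a melted state (2) in the same disorder. Of
the melted state we assume only that its $\eta_p$ is finite. Writing $F_1$ and
$F_2$ for the two pinning forces, and $(y)_+=\max(y,0)$, put
\begin{equation}
{\cal A}=A_2-A_1+\int_0^\infty(F_1-\eta_pv)_+\,\frac{dv}{v},\qquad
Q=\left(\frac{2W\eta_p}{\eta}\right)^{1/2}.
\label{area}
\end{equation}
{\it If ${\cal A}>0$, melting raises the pinning force at some velocity, and}
\begin{equation}
H\equiv\max_v\,(F_2-F_1)\ge\frac{\cal A}{4\ln(4Q/{\cal A})} .
\label{peak}
\end{equation}
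To prove this, note that $F_2\le\eta_pv$ implies
$(F_1-F_2)_+\ge(F_1-\eta_pv)_+$. The area lost at some velocities must be
regained at others, so $\int(F_2-F_1)_+\,dv/v\ge{\cal A}$. By Eq.~(\ref{env}),
$(F_2-F_1)_+\le\min\{H,\eta_pv,2W/\eta v\}$, and $H\le Q$. Splitting the
integral at $v=H/\eta_p$ and $v=2W/\eta H$ gives
${\cal A}\le H[2+2\ln(Q/H)]$. For $y={\cal A}/H$ this reads
$y\le2+2\ln y+2\ln(Q/{\cal A})$. Inserting $\ln y\le y/4+\ln4-1$ gives
$y\le4\ln(4Q/{\cal A})$, which is Eq.~(\ref{peak}). Both $Q$ and ${\cal A}$ are
proportional to $W$, so the logarithm does not depend on the pinning strength.

The static weight $M$ changes little on melting if the pins are of short range.
Its terms with $i=j$ are the same in every state. Its pair terms involve the
Fourier transform of $|q_x|\Delta_{\bf q}$, which vanishes for $|y|>d$ and
decays as $x^{-2}$. If the vortices stay a distance $b\gg d$ apart, these terms
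are of relative order $d^2/b^2$ at most.

Let us apply these results in 2D, where $M_0=0$ in both phases. In harmonic
theory the density wave at the first reciprocal vector $G$ has the local
correlation function $C(t)=(t_0/t)^p$ at long times, where $t_0$ is a microscopic
time and $p=TG^2/8\pi C_{66}$. This exponent reaches $1/6$ at $T_m$
\cite{fisher,nh}, and it gives $F_1\propto v^p$. Suppose that this power law
holds up to the force $F_\times$ at which $F_1$ crosses $\eta_pv$. The integral
in Eq.~(\ref{area}) is then at least $(1/p-1)F_\times\ge5F_\times$. Melting
must produce an overshoot unless the static area $\pi M/2T$ falls by more than
this amount.

The shape of the 2D peak needs further assumptions. We keep only the first shell
of reciprocal vectors and drive along a lattice direction. Equation (\ref{drag})
then becomes $F_p\propto\omega\int_0^\infty C(t)\cos\omega t\,dt$, with
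$\omega=|G_x|v$. In the solid this expression equals
$\Gamma(1-p)(\omega t_0)^p\sin(\pi p/2)$. We neglect the Kosterlitz-Thouless
logarithms and the variation of $T$ and $p$ across the peak. We model the free
dislocations by an exponential relaxation \cite{vfgl,zhn},
$C(t)=(t_0/t)^pe^{-t/\tau}$ with $\tau\propto\zeta^2$. The integral is
elementary:
\begin{equation}
\frac{F_2}{F_1}=\frac{\sin^{1-p}\theta\,\cos[(1-p)\theta]}{\sin(\pi p/2)},
\qquad\tan\theta=\omega\tau .
\label{shape}
\end{equation}
As $\zeta$ decreases from infinity, this ratio rises from 1, peaks at
$\theta=\pi/(4-2p)$, and falls to zero. For $p=1/6$ the maximum is $2.31$, at
$\omega\tau=1.15$. The rise and the fall now come from a single mechanism.

The height cannot be much greater for any other relaxation law with
$C(t)\le(t_0/t)^p$. For $y\ge0$ and $k>0$ we have $y/(1+y^2)\le c/(y+k)$, with
$c=(1+\sqrt{1+k^2})/2$. Apply this with $y=\gamma/\omega$ to each exponential in
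$C$:
\[
\omega\int_0^\infty C\cos\omega t\,dt\le c\,\omega\int_0^\infty
Ce^{-k\omega t}dt\le c\,k^{p-1}\,\Gamma(1-p)(\omega t_0)^p .
\]
For $p=1/6$, the choice $k=\sqrt{35}$ gives $F_2/F_1<3.1$.

In 3D the crystal has true Bragg peaks, so $M_0>0$, and a first-order transition
releases this weight at once. At $T_m$, Eqs.~(\ref{sum}) and (\ref{area}) give
\begin{equation}
{\cal A}\ge\frac{\pi}{2T_m}\,(M_0+M_2-M_1).
\label{3d}
\end{equation}
Whenever the Bragg weight exceeds the small static change $M_1-M_2$, the pinning
force jumps upward at some velocity, by at least the amount in
Eq.~(\ref{peak}). No model of the dislocations is needed. If the Bragg weight
is a finite fraction of $M$, the jump in force density is of order $nf^2r_p/T_m$
up to the logarithm, and by Eq.~(\ref{env}) it cannot be larger.

There is also a criterion valid at any disorder strength for which the transition
remains first order. We showed above that
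$\partial\varphi/\partial(\ell^2)=-\alpha/2$. Equating the free energies of the
two phases along the melting line, as in other Clausius-Clapeyron relations for
disorder \cite{teitel}, gives
\begin{equation}
\alpha_2-\alpha_1=-2L_m\,\frac{d\ln T_m}{d(\ell^2)} ,
\end{equation}
where $L_m$ is the latent heat per vortex. By Eqs.~(\ref{bound}) and
(\ref{pulse}), the largest pinning force available at small displacement jumps
upward on melting precisely when the added disorder $\ell^2q_x^2\Delta_{\bf q}$
lowers $T_m$.

In conclusion, melting can cause a peak effect, but not according to
Eq.~(\ref{old}). The current held by an equilibrated vortex system is bounded by
a quantity linear in $nf^2$, whatever its interactions and defects. In steady
flow the sum rule forces a rise of the pinning force under the condition
${\cal A}>0$, and the rise is again linear in $nf^2$. These results have
different ranges of validity. Equation (\ref{bound}) is nonperturbative and
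uniform in the sample size, but it weakens as the vortices slide, and does not
exclude larger forces in states driven far from equilibrium. Equations
(\ref{sum})--(\ref{peak}) are exact at leading order in the disorder, with the
large-sample limit taken afterwards; we have not bounded the remainder uniformly
in $N$ or as $v\to0$. The line shape (\ref{shape}) depends in addition on the
relaxation law assumed for it. Equation (\ref{sum}) can be tested by integrating
the excess current over the logarithm of the voltage on the two sides of the
melting line.

\end{document}
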